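\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb,geometry,tikz-cd}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\cl}{\overline}
\newcommand{\sq}{\widetilde}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\mZ}{\mathcal{Z}}
\newcommand{\KK}{\mathtt{K}}
\newcommand{\Rb}{R_{\cl\rho}^{\square}}
\newcommand{\Rx}{R_{\cl\rho}^{\square,\chi}}
\newcommand{\Rt}{R_{\cl\rho}^{\square,\tau}}
\newcommand{\Rtx}{R_{\cl\rho}^{\square,\tau,\chi}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\red}{red}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\rec}{rec}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
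\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{maindef}[mainthm]{Definition}
\newtheorem{mainconj}[mainthm]{Conjecture}
\newtheorem{mainrem}[mainthm]{Remark}

\title{A local proof of the Breuil--M\'ezard conjecture for $l\ne p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be a nonarchimedean local field of residue characteristic $l$, and let $p\ne l$ be a prime. We give a short local proof of the Breuil--M\'ezard conjecture for $n$-dimensional mod $p$ representations of $G_K$, with no condition on $p$, on $n$, on the characteristic of $K$, or on the ramification. In particular we recover Yao's theorem for function fields without automorphic forms or patching. We also prove the version with fixed determinant, and we show that it needs a condition on central characters, missing from its original statement, when $K$ contains the $p$-th roots of unity.
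\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Introduction}

Fix a nonarchimedean local field $K$, whose residue field has characteristic $l$ and $q$ elements. Fix also a finite extension $L/\Q_p$ with ring of integers $\mO$, uniformizer $\lambda$ and residue field $\F$, and a continuous representation $\cl\rho:G_K\to\GL_n(\F)$. When $l=p$, Breuil and M\'ezard \cite{BM} predicted that the special fibers of the deformation rings of $\cl\rho$ are governed by the modular representations of $\KK=\GL_n(\mO_K)$. Many two-dimensional cases are proved in \cite{Ki,GK}, and a formulation for all $n$ in terms of cycles is given in \cite{EG}.

From now on $l\ne p$. The analogous conjecture is due to Shotton \cite{S1}, who proved it for $K/\Q_l$ and $p>2$ by Taylor--Wiles--Kisin patching and automorphy lifting theorems. Yao \cite{Y} treated local function fields with $p\nmid n(n-1)(l-1)$, and added a version with fixed determinant. His proof also patches. It relies on the global Langlands and Jacquet--Langlands correspondences and on Gaitsgory's proof of de Jong's conjecture. He gave a second proof of the version without determinant, which transfers Shotton's global theorem along close fields. Later Shotton \cite{S2} found a local proof in the tame case, that is, for tame $\cl\rho$ and representations of $\GL_n(\F_q)$. Here we give a local proof in general.

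We first recall the statement. A \emph{type} (a Galois inertia type in \cite{Y}) is an isomorphism class of continuous $\cl L$-representations of $I_K$ that extend to $W_K$; it remembers the monodromy. Let $\Rb$ be the framed deformation ring, and let $\Rx$ be its quotient with determinant a given lift $\chi:G_K\to\mO^\times$ of $\det\cl\rho$. The Zariski closures of the $\cl L$-points of type $\tau$ define reduced quotients $\Rt$ and $\Rtx$. We take $L$ large enough that the finitely many types of lifts of $\cl\rho$ are fixed by $\Gal(\cl L/L)$. Write $\mZ(R)$ for the free abelian group on the irreducible components of $\spec R$, and $Z(R')$ for the cycle of a quotient $R'$. Write $\mathrm R_L(\KK)$ and $\mathrm R_\F(\KK)$ for the Grothendieck groups of finite dimensional smooth representations. Reduction mod $\lambda$, of cycles or of representations, is denoted $\red$.

\begin{maindef}
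Let $\pi_\tau$ be the restriction to $\KK$ of an irreducible generic representation of $\GL_n(K)$ whose Langlands parameter has type $\tau$. For a representation $\sigma$ of $\KK$ put $m(\sigma,\tau)=\dim\Hom_\KK(\sigma\otimes_L\cl L,\pi_\tau)$, and define homomorphisms on $\mathrm R_L(\KK)$ by
\[
\cyc(\sigma)=\sum_\tau m(\sigma,\tau)\,Z(\Rt),\qquad
\cyc^\chi(\sigma)=\sum_\tau m(\sigma,\tau)\,Z(\Rtx).
\]
\end{maindef}

\begin{mainconj}[\cite{S1,Y}]\label{conj}
There is a unique homomorphism $\cl{\cyc}$ for which the square
\[
\begin{tikzcd}
\mathrm R_L(\KK)\arrow[r,"\cyc"]\arrow[d,swap,"\red"]&\mZ(\Rb)\arrow[d,"\red"]\\
\mathrm R_\F(\KK)\arrow[r,dashed,"\cl{\cyc}"]&\mZ(\Rb/\lambda)
\end{tikzcd}
\]
commutes.
\end{mainconj}

The left arrow is surjective \cite[Theorem 33]{Se}, so the conjecture says that $\red\sigma=0$ implies $\red\cyc(\sigma)=0$. Let $\psi:\mO_K^\times\to\mO^\times$ correspond to $\chi|_{I_K}$ by class field theory.

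\begin{mainthm}\label{thm:main}
Let $K$, $n$, $p\ne l$, $\cl\rho$ and $\chi$ be arbitrary.
\begin{enumerate}
\item Conjecture \ref{conj} holds.
\item If $\sigma\in\mathrm R_L(\KK)$ is a combination of representations with central character $\psi$, and $\red\sigma=0$, then $\red\cyc^\chi(\sigma)=0$.
\item If $p\nmid q-1$, there is a unique homomorphism $\cl{\cyc}^\chi:\mathrm R_\F(\KK)\to\mZ(\Rx/\lambda)$ with $\cl{\cyc}^\chi\circ\red=\red\circ\cyc^\chi$ on all of $\mathrm R_L(\KK)$.
\end{enumerate}
\end{mainthm}

\begin{mainrem}\label{rem:false}
The main theorem of \cite{Y} asserts (1) and the conclusion of (3) for finite extensions $K/\F_l(\!(t)\!)$ with $p\nmid n(n-1)(l-1)$. These hypotheses allow $p\mid q-1$, and in that case the conclusion of (3) is false. For example, take $K=\F_4(\!(t)\!)$, $p=3$, $n=2$, with $\cl\rho$ and $\chi$ trivial. If $\omega$ is a character of $\mO_K^\times$ of order $3$, then $\sigma=1-\omega\circ\det$ reduces to zero. But $\cyc^\chi(\sigma)$ is the unramified component, whose reduction is not zero. Proposition \ref{prop:sharp} shows that this happens for every $\cl\rho$ and $\chi$ when $p\mid q-1$ and $p\nmid n$. Thus Theorem \ref{thm:main} contains the statement of \cite{Y} in every case where it is true, and (2) is the corrected form in the remaining cases.
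\end{mainrem}

The proof has two steps. First, the conjecture can be checked at one point on each component of the special fiber of a moduli space of Galois representations. At a well chosen point, $\Rb$ is a power series ring over a finite $\mO$-algebra, so the multiplicity $N_\tau$ of $\Rt/\lambda$ is a number of points. Second, we show that the character of $\bigoplus_\tau\pi_\tau^{\oplus N_\tau}$ vanishes on the $p$-singular elements of $\KK$, which is exactly what the conjecture demands. By Kazhdan's density theorem it suffices to test this against Schneider--Zink types. There it reduces to the fact that the Gelfand--Graev representation of a finite general linear group is projective.

The local Langlands correspondence \cite{LRS,HT} and the Bernstein--Zelevinsky theory are already needed to state the conjecture. Beyond them we quote three general results on $\GL_n(K)$, namely Theorems \ref{thm:density}, \ref{thm:types} and \ref{thm:vigneras}. None of the three concerns deformation rings.

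\begin{mainrem}
The first step and the use of the Gelfand--Graev representation are ideas of Shotton \cite{S2}, who credits the latter to work of Helm. Proposition \ref{prop:ring} is a version of his description of generic deformation rings, for which we give a direct proof. The moduli space is due to Helm; see \cite[\S2]{S1} and \cite{DHKM}. The reduction of types mod $p$ is studied through finite general linear groups in \cite[\S6]{S1} and \cite{Do}. What we add is Proposition \ref{prop:regular}, which handles wild ramification and all representations of $\KK$ at once. Its proof cuts the cocenter by an invariant open and closed set, a device familiar from the case of the compact elements (see for example \cite{Da}). The case $p=2$ was left open in \cite{S1}, and to our knowledge it is new outside the tame case.
\end{mainrem}

\subsection{Organization of the paper}

Section \ref{sec:galois} computes the multiplicities $N_\tau$. Section \ref{sec:rep} proves the vanishing of characters. Section \ref{sec:BM} combines the two and proves Theorem \ref{thm:main}.

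\section{Galois deformations}\label{sec:galois}

\subsection{Inertia types and cycles}

Let $P_K$ be the wild inertia group, and let $\sq P_K\supset P_K$ be the kernel of the tame character $I_K\twoheadrightarrow\Z_p$. The pro-order of $\sq P_K$ is prime to $p$, so reduction identifies the isomorphism classes of its representations over $\cl L$ and over $\cl\F$. Let $\mathcal C_\mO$ be the category of Artin local $\mO$-algebras with residue field $\F$.

\subsubsection{Maximal types}\label{sss:maximal}

Every type has the form $\tau=\bigoplus_i\Sp_{a_i}(r_i)|_{I_K}$, where the $r_i$ are irreducible representations of $W_K$ and $\Sp_a(r)$ is the indecomposable representation with constituents $r,r(1),\dots,r(a-1)$. The pairs $(r_i|_{I_K},a_i)$ are unique up to order. Thus $\tau$ attaches to each class $r|_{I_K}$ a partition, whose parts are the corresponding $a_i$. Write $\tau'\preceq\tau$ if each partition of $\tau'$ has the same size as the corresponding partition of $\tau$ and is dominated by it.

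A type is \emph{maximal} for this order exactly when the $r_i|_{I_K}$ are pairwise distinct. The socle of $\tau$ is the kernel of the monodromy operator, namely $\bigoplus_ir_i|_{I_K}$. Each $r_i|_{I_K}$ is the multiplicity free sum of one $W_K$-orbit of irreducible representations. Hence $\tau$ is maximal if and only if its socle is multiplicity free.

\subsubsection{Cycles}\label{sss:cycles}

The rings $\Rt$ and $\Rtx$ are flat over $\mO$ by construction, and we will see that they are equidimensional. So $\red Z(\Rt)=Z(\Rt/\lambda)$, and likewise with $\chi$ \cite[Proposition 2.2.13]{EG}. Taking cycles commutes with flat pullback, and faithfully flat pullback of cycles is injective.

Since the types that occur are fixed by $\Gal(\cl L/L)$, the formation of $\Rt$ commutes with finite extension of $L$. We may therefore enlarge $L$ when proving Conjecture \ref{conj}.

\subsection{A moduli space}\label{ss:moduli}

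Put $P'=P_K\cap\ker\cl\rho$. There are finitely many $n$-dimensional types trivial on $P'$, and we assume that $\Gal(\cl L/L)$ fixes all of them. A generator of tame inertia and a Frobenius element generate a subgroup $\Z[1/l]\rtimes\Z$ of $G_K/P_K$, whose profinite completion is $G_K/P_K$. Let $W^0=I^0\rtimes\Phi^\Z$ be its preimage in $G_K/P'$, where $I^0$ is dense in $I_K/P'$ and $\Phi$ is a Frobenius element. As $P_K/P'$ is finite, $W^0$ is finitely generated and has profinite completion $G_K/P'$.

Let $X$ be the affine $\mO$-scheme of homomorphisms $W^0\to\GL_n$. It is of finite type, and its points in a finite ring are the continuous representations of $G_K/P'$. Since $P'$ is pro-$l$, it acts trivially in every deformation of a point $x\in X(\F)$. So the completed local ring of $X$ at $x$ is $R_x^\square$.

Let $\rho$ be a point of $X$ over an algebraically closed field, and let $C_\rho\subset\GL_n$ be the centralizer of $\rho(I^0)$. It is open in a vector space, hence irreducible. The points that agree with $\rho$ on $I^0$ form the irreducible family
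\begin{equation}\label{eq:family}
\{\rho_z\}_{z\in C_\rho},\qquad \rho_z|_{I^0}=\rho|_{I^0},\quad\rho_z(\Phi)=z\rho(\Phi).
\end{equation}
For a type $\tau$ trivial on $P'$, let $X_\tau\subset X$ be the reduced closure of the set $U_\tau$ of $\cl L$-points whose restriction to $I^0$ is isomorphic to $\tau|_{I^0}$. For other types put $X_\tau=\emptyset$.

\begin{lemma}\label{lem:Xtau}
Let $\tau$ be trivial on $P'$. Then $X_\tau$ is integral and flat over $\mO$ of relative dimension $n^2$. For $x\in X(\F)$, its pullback to $\spec R^\square_x$ is $\spec R_x^{\square,\tau}$.
\end{lemma}

\begin{proof}
Extend $\tau$ to a representation $\rho$ of $W_K$. Then $U_\tau$ is the image of the map $\GL_n\times C_\rho\to X_{\cl L}$ given by $(g,z)\mapsto g\rho_zg^{-1}$. Its nonempty fibers are isomorphic to $C_\rho$. So $U_\tau$ is constructible and irreducible of dimension $n^2$, which proves the first claim.

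The pullback is the spectrum of a quotient $S$ of $R_x^\square$ which is flat over $\mO$, and reduced by excellence. It contains every $\cl L$-point of type $\tau$, so it remains to see that these points are dense in it. Being constructible and Galois stable, $U_\tau$ contains the $\cl L$-points of a dense open subset of $X_\tau[1/p]$. The preimage of that subset in $\spec S[1/p]$ is open, and it is dense because $\spec S\to X_\tau$ is flat. Its $\cl L$-points have type $\tau$. They are dense because $S[1/p]$ is Jacobson and the residue fields of its closed points are finite over $L$.
\end{proof}

\subsection{Distinguished representations}

\subsubsection{Clifford theory}\label{sss:clifford}

We recall the reduction to the tame case of \cite[Lemmas 2.4.11 and 2.4.12]{CHT}, which is pure group theory. Let $\delta$ be an irreducible representation of $\sq P_K$, with stabilizers $G_\delta\subset G_K$ and $I_\delta\subset I_K$. It has a unique extension to $I_\delta$ whose determinant has order prime to $p$ \cite[Corollary 8.16]{Is}. By uniqueness this extension is stable under $G_\delta$. As $G_\delta/I_\delta$ is procyclic, it extends further to a representation $\sq\delta$ of $G_\delta$ with finite image. Whenever we use $\sq\delta$, we enlarge $L$ so that it is defined over $\mO$.

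The group $T_\delta=G_\delta/\sq P_K\cong\Z_p\rtimes\widehat\Z$ has generators $s,\varphi$ with $\varphi s\varphi^{-1}=s^{q_\delta}$, where $q_\delta>1$ is a power of $q$. The functor
\[
F_\delta(V)=\Ind_{G_\delta}^{G_K}(\sq\delta\otimes V)
\]
is an equivalence from representations of $T_\delta$ to those representations of $G_K$ whose restriction to $\sq P_K$ involves only conjugates of $\delta$. Its inverse is $\Hom_{\sq P_K}(\sq\delta,-)$. This holds over all our coefficient rings, compatibly with base change. Every representation of $G_K$ is a direct sum of representations $F_\delta(V)$.

The same holds for $W_K$ and for $I_K$ in place of $G_K$. By Mackey's formula, $F_\delta(V)|_{I_K}$ is a sum of conjugates of $\Ind_{I_\delta}^{I_K}(\sq\delta\otimes V)$ with disjoint restrictions to $\sq P_K$. We draw two consequences.
\begin{enumerate}
\item[(a)] The isomorphism class of $F_\delta(V)|_{I_K}$ and the conjugacy class of $s$ on $V$ determine each other.
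\item[(b)] Over $\cl L$, the type $F_\delta(V)|_{I_K}$ is maximal if and only if $s$ has a cyclic vector in $V$. Indeed, by \ref{sss:maximal}, both conditions say that the eigenspaces of $s$ are lines.
\end{enumerate}

\begin{definition}
A mod $p$ representation of $G_K$ is \emph{distinguished} if it is a direct sum of representations $\cl\rho_i=F_{\delta_i}(\cl V_i)$, $1\le i\le k$, such that
\begin{enumerate}
\item $s$ acts on each $\cl V_i$ by a single Jordan block;
\item $H^0(G_K,\Hom(\cl\rho_i,\cl\rho_j))=H^1(G_K,\Hom(\cl\rho_i,\cl\rho_j))=0$ for $i\ne j$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:exist}
Every irreducible component of $X_{\cl\F}$ contains a distinguished point.
\end{lemma}

\begin{proof}
Choose an $\cl\F$-point $x$ that lies on the given component and on no other. The family \eqref{eq:family} through $x$ is irreducible, so it lies in that component. It therefore suffices to find a distinguished representation whose restriction to $I_K$ is isomorphic to that of $x$.

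Write $x$ as a sum of representations $F_\delta(\cl V)$. The element $s$ generates a pro-$p$ group, so it is unipotent on $\cl V$. Each of its Jordan blocks has the form $\cl\F[t]/(t-1)^a$ with $s=t$, and this is a representation of $T_\delta$ under $\varphi(h(t))=h(t^{q_\delta})$. By (a) we obtain a sum $\bigoplus\cl\rho_i$ that satisfies (1) and agrees with $x$ on $I_K$.

The spaces $H^0(I_K,\Hom(\cl\rho_i,\cl\rho_j))$ and $H^1(I_K,\Hom(\cl\rho_i,\cl\rho_j))$ are finite dimensional. After twisting the $\cl\rho_i$ by general unramified characters, Frobenius does not have the eigenvalue $1$ on any of them with $i\ne j$. Then (2) holds by inflation and restriction.
\end{proof}

\subsubsection{The deformation ring}

For a representation $b$ of $\sq P_K$, let $\mathcal M(b)$ be the set of maximal types whose restriction to $\sq P_K$ is $b$.

\begin{proposition}\label{prop:ring}
Let $x=\bigoplus_{i=1}^k\cl\rho_i\in X(\F)$ be distinguished, and put $b_i=\cl\rho_i|_{\sq P_K}$. Then $\spec R_x^\square/\lambda$ has a single irreducible component $Y$. It has dimension $n^2$, and
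\[
Z(R_x^{\square,\tau}/\lambda)=N_\tau\,[Y],\qquad
N_\tau=\#\Big\{(\tau_i)\in\prod_i\mathcal M(b_i)\ :\ \bigoplus_i\tau_i\cong\tau\Big\}.
\]
The sets $\mathcal M(b_i)$ are finite and nonempty.
\end{proposition}

\begin{proof}
Write $\cl\rho_i=F_{\delta_i}(\cl V_i)$, $a_i=\dim\cl V_i$ and $q_i=q_{\delta_i}$. Let $A_i$ pro-represent the functor on $\mathcal C_\mO$ of monic polynomials $f$ that lift $(t-1)^{a_i}$ and satisfy $f(t)\mid f(t^{q_i})$. Over $\cl\F$, only finitely many monic polynomials of degree $a_i$ satisfy this divisibility, because their sets of roots are stable under $\zeta\mapsto\zeta^{q_i}$. So $A_i/\lambda$ is Artinian, and $A=\bigotimes_iA_i$ is a finite local $\mO$-algebra.

\emph{Step 1. Lifts of $x$ split.} We claim that a lift $\rho$ of $x$ to $B\in\mathcal C_\mO$ is uniquely of the form $g(\bigoplus\rho_i)g^{-1}$, where $\rho_i$ lifts $\cl\rho_i$, and $g-1$ has entries in $\mathfrak m_B$ and zero diagonal blocks. We induct on the length of $B$. Let $\mathfrak a\subset\mathfrak m_B$ be an ideal of length one. After conjugating, $\rho$ is block diagonal modulo $\mathfrak a$. Its off-diagonal blocks then give cocycles with values in $\Hom(\cl\rho_i,\cl\rho_j)\otimes\mathfrak a$. Each is the coboundary of a unique element, and the claim follows.

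\emph{Step 2. $R_x^\square$ is a power series ring over $A$.} Write $\rho_i=F_{\delta_i}(V_i)$, and let $f_i$ be the characteristic polynomial of $s$ on $V_i$. By Nakayama's lemma $s$ has a cyclic vector, so $V_i\cong B[t]/f_i$ with $s=t$. The relation $\varphi s\varphi^{-1}=s^{q_i}$ gives
\[
f_i(t)\mid f_i(t^{q_i}),\qquad\varphi(h(t))=h(t^{q_i})\,u_i\quad\text{where }u_i=\varphi(1).
\]
Thus $\rho\mapsto(f_i)$ defines a map $A\to R_x^\square$.

Let $B'\to B$ be a surjection in $\mathcal C_\mO$, and let $(f_i')$ be a $B'$-point of $A$ lifting $(f_i)$. Choose any lift of $u_i$ to $V_i'=B'[t]/f_i'$. The same formulas define $s$ and $\varphi$ on $V_i'$, because $f_i'(t)\mid f_i'(t^{q_i})$. They are invertible by Nakayama's lemma, they satisfy the relation, and $s$ has $p$-power order. So $V'_i$ is a representation of $T_{\delta_i}$ lifting $V_i$. Lifting $g$ and the bases, we obtain a lift of $\rho$ with polynomials $(f_i')$. Hence $A\to R_x^\square$ is formally smooth, and $R_x^\square\cong A[\![y_1,\dots,y_d]\!]$ for some $d$.

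\emph{Step 3. Points of $A$.} Let $\tau_i\in\mathcal M(b_i)$. On $\Hom_{\sq P_K}(\sq\delta_i,\tau_i)$ the element $s$ has a cyclic vector by (b). It is conjugate to $s^{q_i}$, since $\tau_i$ extends to $W_K$, and its eigenvalues reduce to $1$ by continuity. So its characteristic polynomial is an $\cl L$-point of $A_i$, and by (a) this polynomial determines $\tau_i$.

Conversely, every $\cl L$-point $(f_i)$ of $A$ lifts to $R_x^\square$. At any point above it the representation is $\bigoplus F_{\delta_i}(V_i)$ with $V_i\cong\cl L[t]/f_i$, and the $i$-th summand has type in $\mathcal M(b_i)$ by (b). So the $\cl L$-points of $A$ are in bijection with $\prod_i\mathcal M(b_i)$, and all points of $R_x^\square$ above $(\tau_i)$ have type $\bigoplus\tau_i$. The product is finite, and it is nonempty because we may take $f_i=(t-1)^{a_i}$.

\emph{Step 4. Cycles.} The $N_\tau$ points of $A$ that give the type $\tau$ form a Galois stable set. So their reduced closure is the spectrum of a quotient $A_\tau$ which is free of rank $N_\tau$ over $\mO$. By Step 3, $R_x^{\square,\tau}=A_\tau[\![y_1,\dots,y_d]\!]$. The reduced special fiber of $R_x^\square$ is $Y=\spec\F[\![y_1,\dots,y_d]\!]$, and $A_\tau/\lambda$ has length $N_\tau$. This gives the formula. Finally some $N_\tau$ is nonzero, so $d=n^2$ by Lemma \ref{lem:Xtau}.
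\end{proof}

\begin{corollary}\label{cor:dim}
Every irreducible component of $X_\F$ has dimension $n^2$ and lies in some $X_\tau$. In particular $\cl\rho$ has a lift to $\mO_{\cl L}$.
\end{corollary}

\begin{proof}
Enlarge $L$ and apply the proposition at the points given by Lemma \ref{lem:exist}. Then use Lemma \ref{lem:Xtau}.
\end{proof}

\subsection{Fixing the determinant}

Clearly $\Rtx=0$ unless $\det\tau=\chi|_{I_K}$. The next lemma is the usual twisting argument, arranged so as to allow $p\mid n$.

\begin{lemma}\label{lem:det}
Let $c_\tau$ be integers indexed by the types with $\det\tau=\chi|_{I_K}$. If $\sum c_\tau Z(\Rt/\lambda)=0$, then $\sum c_\tau Z(\Rtx/\lambda)=0$.
\end{lemma}

\begin{proof}
Let $S$ be the largest quotient of $\Rb$ over which $\chi^{-1}\det\rho$ is unramified, and let $u\in1+\mathfrak m_S$ be the value of this character at Frobenius. The rings $\Rt$ in question are quotients of $S$. Twisting by the unramified character with value $1+T$ at Frobenius gives
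\[
\Rx[\![T]\!]\cong S[\![T]\!]/((1+T)^n-u)=:S'.
\]
By Weierstrass preparation $S'$ is finite free over $S$, and it is \'etale after inverting $p$. Hence $\Rt\otimes_SS'$ is flat over $\mO$ and reduced. Its points of type $\tau$ are dense, because finite flat maps are open. Unramified twists do not change types, so $\Rt\otimes_SS'=\Rtx[\![T]\!]$. Pulling the given relation back to $S'/\lambda$ yields $\sum c_\tau Z\big((\Rtx/\lambda)[\![T]\!]\big)=0$, and the lemma follows by faithful flatness.
\end{proof}

\begin{remark}
Lemma \ref{lem:Xtau}, Corollary \ref{cor:dim} and the last proof also show that the nonzero rings $\Rt$ and $\Rtx$ are equidimensional, of the same dimension as $\Rb$ and $\Rx$ respectively. So the cycles in the introduction do lie in the stated groups.
\end{remark}

\section{Representation theory of $\GL_n(K)$}\label{sec:rep}

Representations in this section are smooth, with coefficients in $\cl L$ unless we say otherwise. We fix an isomorphism $\cl L\cong\mathbb C$ and write $\rec$ for the local Langlands correspondence.

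\subsection{The generic multiplicity map}\label{ss:mult}

Let $\tau=\bigoplus\Sp_{a_i}(r_i)|_{I_K}$, and let $\pi_i$ be the essentially square integrable representation with parameter $\Sp_{a_i}(r_i)$. By the Iwasawa decomposition, the restriction to $\KK$ of the parabolic induction $\pi_1\times\dots\times\pi_k$ depends only on $\tau$. Every irreducible generic representation is such a product, and these products span the Grothendieck group of finite length representations \cite{Z}. In particular the restriction is $\pi_\tau$, and
\begin{equation}\label{eq:product}
\pi_{\tau\oplus\tau'}\cong\pi_\tau\times\pi_{\tau'}.
\end{equation}
On the right, $\times$ denotes induction to $\KK$ from the $\mO_K$-points of a standard parabolic subgroup.

We identify finite dimensional representations of a compact group with their characters. For an admissible representation $\Pi$, extend $\sigma\mapsto\dim\Hom(\sigma,\Pi)$ linearly to a functional $f\mapsto\langle f,\Pi\rangle$ on locally constant class functions. For such a function $f$ on $\KK$ put
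\[
m(f)=(\langle f,\pi_\tau\rangle)_\tau .
\]
This family has finite support. Indeed, the compact induction of a finite dimensional $\sigma$ to $\GL_n(K)$ is finitely generated, so it meets only finitely many Bernstein components \cite{Be}. Each component accounts for finitely many types.

\subsection{$p$-singular elements}

An element of a profinite group is \emph{$p$-singular} if $p$ divides its pro-order. On any such group, let $\varepsilon$ be the characteristic function of the $p$-singular elements. It factors through the quotient by any normal pro-$l$ subgroup. By the theory of Brauer characters,
\begin{equation}\label{eq:brauer}
\red\sigma=0\quad\Longrightarrow\quad\varepsilon\sigma=\sigma\qquad(\sigma\in\mathrm R_L(\KK)).
\end{equation}

An element of $\KK$ is $p$-singular exactly when the reduction of its characteristic polynomial has a root in $\cl\F_q^{\,\times}$ of order divisible by $p$. This condition makes sense for every $g\in\GL_n(K)$ with integral characteristic polynomial. Setting $\varepsilon(g)=0$ for all other $g$, we extend $\varepsilon$ to a locally constant class function on $\GL_n(K)$.

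\begin{definition}
An admissible representation $\Pi$ of $\KK$ is \emph{$p$-regular} if $\langle\varepsilon f,\Pi\rangle=0$ for every locally constant class function $f$.
\end{definition}

\begin{lemma}\label{lem:product}
If $\Pi_1$ and $\Pi_2$ are $p$-regular, then so is $\Pi_1\times\Pi_2$.
\end{lemma}

\begin{proof}
Let $MN$ be the parabolic subgroup. For $g\in M(\mO_K)$ let $f_N(g)$ be the average of $f$ over $gN(\mO_K)$. By Frobenius reciprocity, $\langle f,\Pi_1\times\Pi_2\rangle=\langle f_N,\Pi_1\boxtimes\Pi_2\rangle$. The characteristic polynomial is constant on $gN(\mO_K)$, so
\[
(\varepsilon f)_N=(\varepsilon\otimes1+1\otimes\varepsilon-\varepsilon\otimes\varepsilon)f_N .
\]
Since $f_N$ is a finite sum of products $f_1\otimes f_2$ of class functions, each term pairs to zero.
\end{proof}

\begin{theorem}[Kazhdan]\label{thm:density}
Let $h\in C_c^\infty(\GL_n(K))$ satisfy $\tr\pi(h)=0$ for every irreducible $\pi$. Then $h$ is a finite sum of functions $x\mapsto h'(x)-h'(gxg^{-1})$, with $h'\in C_c^\infty(\GL_n(K))$ and $g\in\GL_n(K)$.
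\end{theorem}

See \cite[Theorem 0]{Ka1} in characteristic zero, and \cite[Theorem B]{Ka2} for split groups in positive characteristic.

\begin{corollary}\label{cor:cut}
If $m(f)=0$, then $m(\varepsilon f)=0$.
\end{corollary}

\begin{proof}
Put $h(g)=f(g^{-1})$ on $\KK$ and $h=0$ elsewhere. If $\KK$ has volume one, then $\tr\pi(h)=\langle f,\pi|_\KK\rangle$. By Subsection \ref{ss:mult} this vanishes for every irreducible $\pi$, so $h$ is a sum as in the theorem. Since $\varepsilon$ is a locally constant class function, $\varepsilon h$ is such a sum too. Hence $\langle\varepsilon f,\pi|_\KK\rangle=\tr\pi(\varepsilon h)=0$ for every irreducible $\pi$.
\end{proof}

\subsection{Types and congruences}

We use the pairs $(J,\kappa)$ denoted $(J_{\max},\kappa_{\max})$ in \cite{SZ,SS}. They are the covers \cite{BK} of products of maximal $\beta$-extensions with pairwise distinct endo-classes. We need only the properties listed here. The group $J$ is open in $\KK$, after conjugation, and has an open normal pro-$l$ subgroup $J^1$. The quotient $J/J^1$ is a product of general linear groups over finite fields of characteristic $l$. The representation $\kappa$ of $J$ is irreducible on $J^1$, and its reduction $\cl\kappa$ is the corresponding object over $\cl\F$ \cite{V1,MS}. The basic example is $J=\KK$, with $\kappa$ trivial and $J/J^1=\GL_n(\F_q)$.

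The exact functors
\[
\mathbf H_\kappa=\Hom_{J^1}(\kappa,-),\qquad\mathbf H_{\cl\kappa}=\Hom_{J^1}(\cl\kappa,-)
\]
take values in representations of $J/J^1$. For a class function $\phi$ on $J/J^1$, Frobenius reciprocity gives
\begin{equation}\label{eq:frob}
\langle\Ind_J^\KK(\kappa\cdot\phi),\Pi\rangle=\langle\phi,\mathbf H_\kappa(\Pi)\rangle .
\end{equation}
The \emph{Gelfand--Graev representation} of $J/J^1$ is induced from a nondegenerate character of the upper unitriangular subgroup. It is multiplicity free, and its constituents are called \emph{generic}.

\begin{theorem}\label{thm:types}\leavevmode
\begin{enumerate}
\item \textup{(Schneider--Zink)} To each pair $(J,\kappa)$ and each irreducible representation $\nu$ of $J/J^1$ is attached a type $\tau(\kappa,\nu)$, and every $n$-dimensional type arises in this way. The multiplicity of $\nu$ in $\mathbf H_\kappa(\pi_\tau)$ is $1$ if $\tau=\tau(\kappa,\nu)$, and is $0$ unless $\tau\preceq\tau(\kappa,\nu)$. The type $\tau(\kappa,\nu)$ is maximal if and only if $\nu$ is generic.
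\item \textup{(S\'echerre--Stevens)} Let $\mu$ be an irreducible $\cl\F$-representation of $J/J^1$. The irreducible $\cl\F$-representations $\pi_0$ of $\GL_n(K)$ for which $\mu$ is a constituent of $\mathbf H_{\cl\kappa}(\pi_0)$ all have inertially equivalent supercuspidal supports.
\end{enumerate}
\end{theorem}

Part (1) is \cite[Proposition 6.2]{SZ}, together with the construction in \cite[\S\S4--6]{SZ} of the $\KK$-types as $\Ind_J^\KK(\kappa\otimes\nu)$; see also \cite[Theorem 3.7 and \S6]{S1}. In that construction $\nu$ and $\tau(\kappa,\nu)$ are labeled by the same partitions, and the generic $\nu$ are those whose partitions have at most one part. Part (2) is the description of blocks in \cite{SS}, applied to irreducible representations. The block of an inertial class consists of the representations generated by the part of $\mathbf H_{\cl\kappa}$ that has a prescribed supercuspidal support in $J/J^1$.

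\begin{theorem}[Vign\'eras {\cite[Th\'eor\`eme 1.6]{V2}}; see also \cite{BH}]\label{thm:vigneras}
For each $d$ there is a bijection $\cl{\rec}$, compatible with twists by characters, from the irreducible supercuspidal $\cl\F$-representations of $\GL_d(K)$ to the irreducible $d$-dimensional $\cl\F$-representations of $W_K$, with the following property. Let $\pi$ be an integral irreducible representation of $\GL_n(K)$, and let $\{\varrho_i\}$ be the supercuspidal support of a constituent of its reduction. Then the semisimplified reduction of $\rec(\pi)$ is $\bigoplus_i\cl{\rec}(\varrho_i)$.
\end{theorem}

Both theorems hold for $K$ of any characteristic and for every $p\ne l$.

\begin{corollary}\label{cor:congruence}
If the reductions of $\nu$ and $\nu'$ have a common constituent $\mu$, then $\tau(\kappa,\nu)$ and $\tau(\kappa,\nu')$ have isomorphic restrictions to $\sq P_K$.
\end{corollary}

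\begin{proof}
Choose an integral irreducible generic $\pi$ of type $\tau(\kappa,\nu)$. For this, take the $r_i$ in Subsection \ref{ss:mult} to be general integral unramified twists of representations with finite image. Then $\nu$ occurs in $\mathbf H_\kappa(\pi)$. As $J^1$ is pro-$l$, the functor $\mathbf H_\kappa$ commutes with reduction. So the reduction of $\pi$, which has finite length, has a constituent $\pi_0$ such that $\mu$ occurs in $\mathbf H_{\cl\kappa}(\pi_0)$. Define $\pi'$ and $\pi_0'$ in the same way from $\nu'$.

By Theorem \ref{thm:types}(2), the supercuspidal supports of $\pi_0$ and $\pi_0'$ agree up to unramified twists. By Theorem \ref{thm:vigneras}, the semisimplified reductions of $\rec(\pi)$ and $\rec(\pi')$ then agree on $I_K$. A representation of $\sq P_K$ is determined by its reduction.
\end{proof}

\subsection{The sum over maximal types}

For an $n$-dimensional representation $b$ of $\sq P_K$ put
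\[
\Pi_b=\bigoplus_{\tau\in\mathcal M(b)}\pi_\tau .
\]
It is admissible, because each $m(f)$ has finite support.

\begin{proposition}\label{prop:regular}
The representation $\Pi_b$ is $p$-regular.
\end{proposition}

\begin{proof}
\emph{Step 1. For each pair $(J,\kappa)$, the character of $\mathbf H_\kappa(\Pi_b)$ vanishes on the $p$-singular elements of $J/J^1$.} If $\tau$ is maximal, Theorem \ref{thm:types}(1) says that $\nu$ occurs in $\mathbf H_\kappa(\pi_\tau)$ once when $\tau(\kappa,\nu)=\tau$, and otherwise not at all. So $\mathbf H_\kappa(\Pi_b)$ is the sum, each taken once, of the generic $\nu$ with $\tau(\kappa,\nu)|_{\sq P_K}\cong b$.

Realize the Gelfand--Graev representation over the ring of integers of a large finite extension of $L$. It is induced from an $l$-group, so it is projective. Write it as a sum of projective covers $P_\mu$ of irreducible mod $p$ representations $\mu$. By Brauer reciprocity, every constituent $\nu$ of $P_\mu\otimes\cl L$ contains $\mu$ in its reduction. By Corollary \ref{cor:congruence}, either all or none of these $\nu$ occur in $\mathbf H_\kappa(\Pi_b)$. Since the Gelfand--Graev representation is multiplicity free, $\mathbf H_\kappa(\Pi_b)$ is the sum of some of the $P_\mu\otimes\cl L$. Characters of projective modules vanish on $p$-singular elements \cite[Theorem 36]{Se}.

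\emph{Step 2. Arbitrary class functions.} Let $f$ be a locally constant class function on $\KK$. By \eqref{eq:frob} and the triangularity in Theorem \ref{thm:types}(1), the families $m(\Ind_J^\KK(\kappa\otimes\nu))$ span all families of finite support. So there is a finite sum
\[
f'=\sum_{(J,\kappa)}\Ind_J^\KK(\kappa\cdot\phi_\kappa)\qquad\text{with}\quad m(f')=m(f),
\]
where $\phi_\kappa$ is a class function on $J/J^1$. By Corollary \ref{cor:cut}, $m(\varepsilon f)=m(\varepsilon f')$. Since $J^1$ is pro-$l$, we have $\varepsilon f'=\sum\Ind_J^\KK(\kappa\cdot\varepsilon\phi_\kappa)$, where $\varepsilon\phi_\kappa$ is again a class function on $J/J^1$. By \eqref{eq:frob} and Step 1,
\[
\langle\varepsilon f,\Pi_b\rangle=\langle\varepsilon f',\Pi_b\rangle=\sum_{(J,\kappa)}\langle\varepsilon\phi_\kappa,\mathbf H_\kappa(\Pi_b)\rangle=0.\qedhere
\]
\end{proof}

\section{The Breuil--M\'ezard conjecture}\label{sec:BM}

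\subsection{The main theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
Let $\sigma\in\mathrm R_L(\KK)$ satisfy $\red\sigma=0$. By Lemma \ref{lem:exist}, we may enlarge $L$ so that every irreducible component of $X_\F$ contains a distinguished $\F$-point to which Proposition \ref{prop:ring} applies. Consider the cycle
\[
D=\sum_\tau m(\sigma,\tau)\,[X_\tau\otimes_\mO\F].
\]
By Lemma \ref{lem:Xtau} and Corollary \ref{cor:dim} it is a combination of irreducible components of $X_\F$. For any $x\in X(\F)$, its pullback to $\spec R_x^\square/\lambda$ is $\sum_\tau m(\sigma,\tau)Z(R_x^{\square,\tau}/\lambda)$.

Suppose that $x$ is distinguished. By Proposition \ref{prop:ring}, \eqref{eq:product} and \eqref{eq:brauer}, the pullback is $[Y]$ times
\[
\sum_\tau N_\tau\,m(\sigma,\tau)=\langle\sigma,\Pi_{b_1}\times\dots\times\Pi_{b_k}\rangle=\langle\varepsilon\sigma,\Pi_{b_1}\times\dots\times\Pi_{b_k}\rangle .
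\]
This is zero by Proposition \ref{prop:regular} and Lemma \ref{lem:product}. So no component through $x$ occurs in $D$, and therefore $D=0$. Pulling back at $x=\cl\rho$ gives $\red\cyc(\sigma)=0$.
\end{proof}

\subsection{The conjecture with fixed determinant}

For $\sigma\in\mathrm R_L(\KK)$, let $\sigma_\psi$ be the part on which the center $\mO_K^\times$ acts by $\psi$. The center acts on $\pi_\tau$ by the character corresponding to $\det\tau$. Hence $m(\sigma_\psi,\tau)$ equals $m(\sigma,\tau)$ if $\det\tau=\chi|_{I_K}$, and is zero otherwise. In particular
\begin{equation}\label{eq:central}
\cyc^\chi(\sigma)=\cyc^\chi(\sigma_\psi).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}(2) and (3)]
Suppose that $\sigma=\sigma_\psi$ and $\red\sigma=0$. Part (1) gives $\sum m(\sigma,\tau)Z(\Rt/\lambda)=0$, and only types with $\det\tau=\chi|_{I_K}$ contribute. So Lemma \ref{lem:det} proves (2).

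If $p\nmid q-1$, then $\mO_K^\times$ has pro-order prime to $p$, and the projector onto the $\psi$-part is defined over $\mO$. Thus $\red\sigma=0$ implies $\red\sigma_\psi=0$ for every $\sigma$. By (2) and \eqref{eq:central}, it then implies $\red\cyc^\chi(\sigma)=0$. This proves (3).
\end{proof}

Finally we justify Remark \ref{rem:false}.

\begin{proposition}\label{prop:sharp}
Suppose that $p\mid q-1$ and $p\nmid n$. For every $\cl\rho$ and $\chi$ there is $\sigma'\in\mathrm R_L(\KK)$ with $\red\sigma'=0$ and $\red\cyc^\chi(\sigma')\ne0$.
\end{proposition}

\begin{proof}
By Corollary \ref{cor:dim}, $\cl\rho$ has a lift $\rho$ to $\mO_{\cl L}$. As $p\nmid n$, the character $\chi\cdot(\det\rho)^{-1}$ has a residually trivial $n$-th root. Twisting by it gives a lift with determinant $\chi$, so $\Rtx\ne0$ for some $\tau$. Choose an $L$-representation $\sigma$ of $\KK$ with central character $\psi$ and $m(\sigma,\tau)>0$.

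Let $\Omega$ be the regular representation of the quotient of $\mO_K^\times$ of order $p$, inflated to $\KK$ by the determinant. Put $\sigma'=p\sigma-\sigma\otimes\Omega$. Then $\red\sigma'=0$. Because $p\nmid n$, we have $\sigma'_\psi=(p-1)\sigma$. By \eqref{eq:central}, $\red\cyc^\chi(\sigma')=(p-1)\red\cyc^\chi(\sigma)$, which is a nonzero effective cycle.
\end{proof}

\end{document}
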